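\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\bt}{{\mathord{\bowtie}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title[Synchrony for Generic Internal Dynamics]{Synchrony in Coupled Cell Hypernetworks: Fixed Coupling and Generic Internal Dynamics of Bounded Degree}
\author{Claude}
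\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A synchrony pattern of a weighted hypernetwork is balanced exactly when its polydiagonal is invariant under all admissible vector fields. We show that one arc of one trajectory of one vector field already forces balance. The coupling functions can be fixed in advance, subject to a mild nondegeneracy condition. It then suffices to add to the internal dynamics of the $n$ cells almost any polynomial of degree $2n-3$, or of degree $n$ if the system is polynomial. For scalar cells degree $n-3$ does not suffice, and in each cell dimension the degree has to grow linearly in $n$. As consequences, synchrony in a generic hypernetwork is balanced along every solution, and rigid synchrony patterns of equilibria and periodic orbits are balanced.
\end{abstract}

\maketitle

\section{Introduction}

Identical dynamical units that interact through a network often split into clusters whose members evolve in unison. In the coupled cell formalism of Golubitsky, Stewart and collaborators~\cite{SGP03,GST05}, the clusters supported by the network structure are described by balanced equivalence relations. Aguiar, Bick and Dias~\cite{ABD} extended this description to weighted higher-order interactions. In their \emph{coupled cell hypernetworks}, the states $x_c\in V=\R^d$ of $n$ cells evolve according to
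\begin{equation}\label{eq:hn}
\dot x_c=f(x_c)+\sum_{e\,:\,c\in H(e)}w_e\,Q_{\#T(e)}\big(x_c;x_{T(e)}\big),
\end{equation}
where $e$ runs over directed hyperedges with tail $T(e)$, head $H(e)$ and weight $w_e\in\R$. Their main theorem says that an equivalence relation on the cells is balanced if and only if its polydiagonal is flow-invariant for all internal dynamics $f$ and all coupling functions $Q=(Q_k)$.

This theorem concerns a whole subspace and a whole class of vector fields. What one observes, however, is a piece of one trajectory of one system. Such a trajectory can be synchronous without being balanced, even in a way that survives changes of the model parameters.

\begin{exam}\label{ex:first}
Take seven scalar cells with linear pairwise coupling,
\begin{align*}
\dot x_c&=f(x_c) &&(c=1,2,3),\\
\dot x_c&=f(x_c)+x_c &&(c=4,5,6),\\
\dot x_7&=f(x_7)+x_1+x_2+x_3-x_4-x_5-x_6,
\end{align*}
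and let $f$ be any cubic close to $4z^3-4z+\frac12$. Put $x_1,x_2,x_3$ at the roots of $f(z)$, put $x_4,x_5,x_6$ at the roots of $f(z)+z$, and let $x_7=x_1$. The two triples have the same sum, so this is an equilibrium. It is hyperbolic because the roots are simple. Cells $1$ and $7$ are therefore synchronized for an open set of cubics, although only cell $7$ has inputs and the pattern is unbalanced. The same construction works in any degree $D\ge3$ with $2D+1$ cells.

Does generic internal dynamics rule out such coincidences on all trajectories, stationary or not? Can the coupling be left as it is? And how large must the degree of $f$ be?
\hfill$\Diamond$
\end{exam}

For classical coupled cell networks, in which the whole response function of a cell may be perturbed, questions of this kind have a long history. Rigid synchrony patterns of hyperbolic equilibria are balanced~\cite{GST05}; see also~\cite{S20}. For periodic orbits this was shown by Golubitsky, Romano and Wang~\cite{GRW10,GRW12} for a broad class of networks, and by Stewart~\cite{S22} under a strengthened hyperbolicity assumption. Joly~\cite{J12} studied generic observability in fully inhomogeneous networks. The result closest to ours is due to Joly and Percie du Sert~\cite{JP}: for a generic admissible vector field of a classical network, the synchrony patterns of all solutions are balanced. These theorems do not cover~\eqref{eq:hn}, because a general admissible perturbation destroys the additive structure. For hypernetworks without additive structure, von der Gracht, Nijholt and Rink~\cite{GNR} found the optimal polynomial degree that decides whether a \emph{subspace} is robustly invariant. It equals $k(k+1)/2$ for interactions of order $k$. By Example~\ref{ex:first}, no bound in terms of the order alone answers our last question.

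Our main result, Theorem~\ref{thm:main}, answers the three questions. Fix the hypernetwork, a smooth $f$, and smooth coupling functions that are \emph{separating} (Definition~\ref{def:sep}), for instance the products $Q_k=x_1\cdots x_k$ used in~\cite{ABD}. Add to $f$ almost any polynomial of degree at most $2n-3$. Then every synchrony pattern that some solution displays at uncountably many times is balanced. If $f$ and $Q$ are polynomial, degree $n$ suffices. The bounds are independent of $d$, of the weights and of the order of the interactions. For $d=1$ the second bound is optimal up to an additive~$2$. The underlying Theorem~\ref{thm:flat} holds for an arbitrary smooth coupling term, so it applies in other network formalisms as well.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:hyp} we show that, for generic internal dynamics, no trajectory of unsynchronized cells is confined to a prescribed hypersurface. Section~\ref{sec:sync} applies this to synchrony, rigidity and phase relations. Section~\ref{sec:degree} gives the lower bound for the degree, and Section~\ref{sec:disc} discusses what remains open.

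\section{Preliminaries on hypernetworks and synchrony}\label{sec:prelim}

Smooth means $C^\infty$. A smooth map is \emph{flat} at a point if its Taylor series there is zero. We write $\Pc_D$ for the space of polynomial maps $V\to V$ of degree at most $D$, equipped with Lebesgue measure. The coordinates of $z\in V$ in a basis $\mathbf e_1,\dots,\mathbf e_d$ are $z^1,\dots,z^d$.

Following~\cite{ABD}, a hypernetwork $\Hc$ has cells $C=\{1,\dots,n\}$ and finitely many weighted hyperedges. The tail $T(e)$ is a nonempty multiset of cells and the head $H(e)$ is a nonempty set of cells. Each $Q_k:V^{k+1}\to V$ is symmetric in its last $k$ arguments. We assume $n\ge2$, but we do not assume that $\Hc$ is connected.

The \emph{synchrony pattern} of $x\in V^n$ is the equivalence relation given by $x_c=x_{c'}$. For an equivalence relation $\bowtie$ on $C$, let
\[
\Delta_\bt=\{x\in V^n\mid x_c=x_{c'}\text{ whenever }c\bowtie c'\},
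\]
and let $\Delta_\bt^\circ$ be the relatively open set of points whose pattern is exactly $\bowtie$. If $\bowtie$ has $p$ classes with representatives $c_1,\dots,c_p$, we identify $\Delta_\bt$ with $V^p$ through $y_a=x_{c_a}$. Then $\Delta^\circ_\bt$ consists of the $y$ with pairwise distinct entries.

\begin{Def}
The \emph{tail pattern} of a hyperedge $e$ is the vector $m=(m_1,\dots,m_p)$ that counts the elements of $T(e)$ in each class. Let $w_c(m)$ be the total weight of the hyperedges with tail pattern $m$ whose head contains $c$. The relation $\bowtie$ is \emph{balanced} if $w_c(m)=w_{c'}(m)$ for all $m$ whenever $c\bowtie c'$. In that case the numbers $w_{c_a}(m)$ are the weights of the \emph{quotient} $\Hc/\bt$.
\hfill$\Diamond$
\end{Def}

For positive weights this is the definition in~\cite{ABD}. For signed weights we treat a tail pattern of total weight zero as absent, since it does not contribute to the equations on $\Delta_\bt$.

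\begin{Def}
The \emph{defect} of a vector field $R:V^n\to V^n$ with respect to $\bowtie$ is the map on $\Delta_\bt$ given by
\[
G_\bt=\big(R_c-R_{c'}\big)_{c\bowtie c'}\big|_{\Delta_\bt}.
\]
Flatness of $G_\bt$ always refers to derivatives along $\Delta_\bt$.
\hfill$\Diamond$
\end{Def}

The subspace $\Delta_\bt$ is flow-invariant if and only if $G_\bt\equiv0$. The defect does not change when the same internal dynamics is added to all cells. For~\eqref{eq:hn} and cells $c,c'$ in class $a$, its component is
\begin{equation}\label{eq:defect}
\sum_m\big(w_c(m)-w_{c'}(m)\big)\,Q_{|m|}(y_a;y_{[m]}),
\end{equation}
where the list $y_{[m]}$ contains $y_b$ exactly $m_b$ times. Thus balanced relations have zero defect.

\begin{Def}\label{def:sep}
A family $Q$ of smooth coupling functions is \emph{separating} for $\Hc$ if, for every unbalanced $\bowtie$, the defect $G_\bt$ is not flat at any point of $\Delta^\circ_\bt$.
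\hfill$\Diamond$
\end{Def}

Let $\Pi_k(x_0;x_1,\dots,x_k)=x_1\cdots x_k$, with the product taken coordinatewise, and write $\Pi=(\Pi_k)$.

\begin{lemma}\label{lem:sep}
The family $\Pi$ is separating for every hypernetwork. For any $\Hc$ and any smooth $Q$, the family $Q+\lambda\Pi$ is separating for almost every $\lambda\in\R$.
\end{lemma}

\begin{proof}
Let $\bowtie$ be unbalanced. As observed in~\cite{ABD}, for $Q=\Pi$ different tail patterns give different monomials in~\eqref{eq:defect}. So the defect $G^\Pi$ is a nonzero polynomial map. Some derivative $\partial^\alpha G^\Pi_j$ of one of its components is then a constant $b\neq0$, and $G^\Pi$ is nowhere flat. If $G^Q+\lambda G^\Pi$ is flat somewhere, then $-\lambda b$ is a critical value of $\partial^\alpha G^Q_j$. By Sard's theorem such $\lambda$ form a null set.
\end{proof}

\section{Trajectories in a prescribed hypersurface}\label{sec:hyp}

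A solution with an unbalanced pattern solves an ODE on $V^p$ together with the constraint $G_\bt=0$. This is the overdetermined system studied in~\cite{S20,S22}. The feature we exploit is that the constraint does not involve the internal dynamics, while its time derivatives involve it polynomially. We can therefore complexify the parameters and send them to infinity, where the cells decouple. In the limit the constraint turns into algebraic relations among solutions of scalar equations, and we show that there would be too many of them.

We use the following standard fact. If $k\subset K$ are fields of characteristic zero and $a_1,\dots,a_m\in K$, then $\trdeg_k k(a_1,\dots,a_m)$ is the dimension of the $K$-vector space of tuples $(\partial a_1,\dots,\partial a_m)$, where $\partial$ runs over the derivations of $K$ that vanish on $k$.

\subsection{Parameters at infinity}

Let $Y\subset\CC^m$ be an irreducible algebraic variety of positive dimension. Intersect its projective closure with the hyperplane at infinity, and let $Y^\infty\subset\CC^m$ be the cone over the intersection. Then $\dim Y^\infty=\dim Y$.

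\begin{lemma}\label{lem:limit}
Let $z=(z_1,\dots,z_N)$ and consider the formal vector field
\[
X(z,\kappa)=X_0(z)+\sum_{l=1}^m\kappa_lH_l(z),\qquad X_0,H_l\in\CC[[z]]^N,
\]
with Lie derivative $L$. Let $F=(F_1,\dots,F_\rho)$ with $F_i\in\CC[[z]][\kappa]$. Suppose that $(L^jF)(0,\kappa)=0$ for all $j\ge0$ and $\kappa\in Y$, and that $D_zF(0,\kappa)$ has rank $\rho$ for some $\kappa\in Y$. Let $\kappa^0\in Y^\infty\setminus\{0\}$, and consider either of the following situations:
\begin{itemize}
\item[(a)] all $H_l(0)=0$, and $Z(\eta)=X_0(0)+\sum_l\kappa^0_l\,DH_l(0)\eta$;
\item[(b)] $X_0$, the $H_l$ and $F$ are polynomial, and $Z(\eta)=\sum_l\kappa^0_lH_l(\eta)$.
\end{itemize}
Then the formal solution $\eta^0(\tau)$ of $\eta'=Z(\eta)$, $\eta(0)=0$, satisfies
\[
\trdeg_\CC\CC(\eta^0_1,\dots,\eta^0_N)\le N-\rho .
\]
\end{lemma}

\begin{proof}
Choose a $\rho\times\rho$ minor of $D_zF(0,\kappa)$ that is not identically zero on $Y$. Curve selection in the projective closure of $Y$ gives a Laurent series
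\[
\kappa(\eps)=\eps^{-q}\big(\kappa^0+O(\eps)\big),\qquad q\ge1,
\]
that satisfies the equations of $Y$ and at which this minor is nonzero. Over the field $\CC((\eps))$, the formal solution of $\dot z=X(z,\kappa(\eps))$, $z(0)=0$, satisfies $F(z(t),\kappa(\eps))=0$. Indeed, the coefficient of $t^j/j!$ is $(L^jF)(0,\kappa(\eps))$.

Put $t=\eps^q\tau$. Put $z=\eps^q\eta$ in case (a) and $z=\eta$ in case (b). Let $A=\CC[\eta][[\eps]]$ be the ring of power series in $\eps$ whose coefficients are polynomials in $\eta$. In both cases the equation for $\ud\eta/\ud\tau$ has its right-hand side in $A^N$, and it reduces to $Z(\eta)$ modulo $\eps$. Hence its solution $\eta(\tau,\eps)$ lies in $\CC[[\tau,\eps]]^N$ and $\eta(\tau,0)=\eta^0(\tau)$. Since $F$ is polynomial in $\kappa$, we have $\Phi(\eta,\eps):=\eps^MF(z,\kappa(\eps))\in A^\rho$ for large $M$. Moreover $\Phi(\eta(\tau,\eps),\eps)=0$. The matrix
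\[
J=D_\eta\Phi(\eta(\tau,\eps),\eps)
\]
has rank $\rho$ over $\CC((\tau))((\eps))$, because the chosen minor is nonzero at $\tau=0$.

Suppose that $s$ components of $\eta^0$ are algebraically independent. Then there are derivations $\partial_1,\dots,\partial_s$ of $\CC((\tau))$ over $\CC$ for which the vectors $\partial_i\eta^0$ are linearly independent. Extend them to $\CC((\tau))[[\eps]]$ coefficientwise. Modulo each power of $\eps$, the map $\Phi$ is a polynomial with complex coefficients. So the chain rule applies and gives $J\,\partial_i\eta(\tau,\eps)=0$. These $s$ vectors in $\ker J$ are linearly independent, since their reductions modulo $\eps$ are. Thus $s\le N-\rho$.
\end{proof}

\subsection{Uncoupled polynomial cells}

This subsection is needed only for the improved bound for polynomial systems. A scalar equation $u'=g(u)$ with $0\ne g\in\CC[z]$ corresponds to the form $\ud z/g$ on $\mathbb P^1$. A nonzero rational $1$-form on $\mathbb P^1$ is \emph{exact} if it equals $\ud h$ with $h$ rational. It is \emph{of exponential type} if it equals $\ud h/(ch)$ with $h$ rational and $c\in\CC\setminus\{0\}$. Otherwise it is \emph{of general type}. It is \emph{new} if it is not a pullback under a map of degree at least two. Two forms are \emph{isomorphic} if an automorphism of $\mathbb P^1$ takes one to the other.

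The following is the genus zero case of results of Noordman, van der Put and Top~\cite[Theorems~2.1 and~2.1b, and Section~3]{NPT}. They extend work of Rosenlicht~\cite{R74} and of Hrushovski and Itai~\cite{HI}.

\begin{thm}[\cite{NPT}]\label{thm:NPT}
Every form of general type on $\mathbb P^1$ is the pullback, under a rational map, of a new form of general type on $\mathbb P^1$. Given pairwise nonisomorphic new forms of general type, and for each of them a set of distinct nonconstant solutions in $\CC((t))$ of the corresponding equation, all these solutions together are algebraically independent over $\CC$.
\end{thm}

The next lemma says that each algebraic relation among uncoupled cells costs at least one parameter.

\begin{lemma}\label{lem:uncoupled}
Let $k\subset\CC$ be a countable field. Let $y_1,\dots,y_p\in k^d$ have pairwise distinct $i$th coordinates for each $i$, and suppose that $\delta:=D+1-p\ge2$. Let $g_1,\dots,g_d\in\CC[z]$ have degree at most $D$, and let $u_{a,i}\in\CC[[t]]$ solve $u'=g_i(u)$, $u(0)=y_a^i$. Then
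\[
\trdeg_k k(\text{coefficients of }g_1,\dots,g_d)\le d\delta+\trdeg_\CC\CC\big((u_{a,i})_{a,i}\big).
\]
\end{lemma}

\begin{proof}
We adjoin the polynomials one at a time. Fix $i$ and write $g=g_i$, $u_a=u_{a,i}$, and $y_a$ for $y_a^i$. Let $k'$ be generated over $k$ by the coefficients of $g_1,\dots,g_{i-1}$, and let $K$ be generated over $\CC$ by their solutions $u_{a,1},\dots,u_{a,i-1}$. Let $\nu$ be the transcendence degree of the coefficients of $g$ over $k'$, and let $r=\trdeg_KK(u_1,\dots,u_p)$. It suffices to prove that
\begin{equation}\label{eq:step}
\nu\le\delta+r .
\end{equation}
This is clear if $\deg g\le1$ or if $g$ vanishes at all $y_a$. So assume that $\deg g\ge2$ and that some $u_a$ is nonconstant.

The automorphisms of $\CC$ over $k'$ act coefficientwise on $\CC((t))$. They preserve $K$, whose generators lie in $k'[[t]]$, and they permute the numbers transcendental over $k'$ transitively. For a derivation $\partial$ of $\CC$, let $g^\partial$ be obtained by applying $\partial$ to the coefficients of $g$.

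(i) \emph{All residues of $\ud z/g$ are algebraic over $k'$.} This includes the exact case. Apply a derivation $\partial$ over $k'$ to the partial fraction expansion of $1/g$. We find that $-g^\partial/g^2$ has no residues, and has a pole of order at most $\mu+1$ at a root of $g$ of multiplicity $\mu$. Its primitive vanishing at infinity is therefore $\xi/g$ for a polynomial $\xi$. Since $g^\partial/g^2=O(z^{-\deg g})$ at infinity, $\deg\xi\le1$. So $g^\partial=\xi g'-\xi'g$ lies in a fixed space of dimension at most two, and $\nu\le2\le\delta$.

In the remaining two cases we assume that some residue is transcendental over $k'$.

(ii) \emph{Exponential type}, $\ud z/g=\ud h/(ch)$. The residues are integer multiples of $1/c$, so $c$ is transcendental over $k'$. The argument in (i), applied over $k'(c)$, gives $\nu\le3$. For nonconstant $u_a$, the series $h(u_a)$ is a nonzero multiple of $e^{ct}$. If $e^{ct}$ were algebraic over $K$, then so would be $e^{c't}$ for every $c'$ transcendental over $k'$. This is impossible, since $\trdeg_\CC K$ is finite. Hence $r\ge1$, and~\eqref{eq:step} follows.

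(iii) \emph{General type}. Write $\ud z/g=\pi^*\omega$ with $\omega$ new and of general type. The form $\omega$ has a zero, since otherwise it would be exact or of exponential type. Place this zero at $\infty$. Preimages of zeros of $\omega$ are zeros of $\ud z/g$, which has none in $\CC$. Hence $\pi$ is a polynomial, which we may take monic of degree $e$, and $\omega=\ud z/\gamma$ for a polynomial $\gamma$. Thus
\[
\gamma\circ\pi=g\,\pi',\qquad \deg\gamma\le\frac{D-1}{e}+1 .
\]
Let $B$ consist of the roots of $\gamma$ and the numbers $\pi(y_a)$. The set $\pi^{-1}(B)$ contains the $y_a$ and all roots of $g$ and of $\pi'$. Let $s$ be the number of elements of $B$ that are not roots of $\gamma$. Then the series $\pi(u_a)$ include exactly $s$ distinct nonconstant solutions of $v'=\gamma(v)$.

These $s$ solutions are algebraically independent over $K$. To see this, note that the residues of $\ud z/g$ are integer multiples of those of $\omega$. So $\omega$ has a residue transcendental over $k'$, and its conjugates over $k'$ fall into infinitely many isomorphism classes. Take $M$ pairwise nonisomorphic conjugates. By Theorem~\ref{thm:NPT}, the $Ms$ conjugate solutions are algebraically independent over $\CC$. A dependence over $K$ would pass to each conjugate and give $Ms\le\trdeg_\CC K+M(s-1)$, which is false for large $M$. Therefore $r\ge s$.

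Now let $\partial$ be a derivation of $\CC$ over $k'$. Let $\beta$ be the polynomial of degree less than $\#B$ with $\beta(b)=\partial b$ for all $b\in B$; it depends linearly on $\partial$. Suppose that $\pi-b=(z-z_0)^\mu\psi$ with $b\in B$, $\mu\ge1$ and $\psi(z_0)\ne0$. Applying $\partial$ to the coefficients of this identity gives
\[
\beta\circ\pi-\pi^\partial\equiv(\partial z_0)\,\pi'\pmod{(z-z_0)^\mu}.
\]
Hence $\xi=(\beta\circ\pi-\pi^\partial)/\pi'$ is a polynomial, and $\xi(z_0)=\partial z_0$ for all $z_0\in\pi^{-1}(B)$. In particular $\xi$ vanishes at $y_1,\dots,y_p$.

Put $j=\lceil(p-1)/e\rceil$. If $\deg\beta\le j$, then
\[
\deg\xi\le\max\{0,e(j-1)+1\}\le p-1,
\]
so $\xi=0$ and $\partial$ kills all roots of $g$. If $\partial$ also kills the leading coefficient of $g$, then $g^\partial=0$. Counting these linear conditions on $\partial$, and using $\#B\le\deg\gamma+s$, we obtain
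\[
\nu\le1+\max\{0,\#B-1-j\}\le1+s+\frac{D-p}{e}\le\delta+r.\qedhere
\]
\end{proof}

\subsection{Generic internal dynamics}

Let $S:V^p\to V^p$ and $G:V^p\to\R^\ell$ be smooth. For $\theta\in\Pc_D$ consider the vector field
\begin{equation}\label{eq:X}
X_a(y,\theta)=S_a(y)+\theta(y_a),\qquad a=1,\dots,p,
\end{equation}
and write $L$ for its Lie derivative. Let $\Fc$ be the ring of functions on $V^p\times\Pc_D$ generated by $1$, the components of $X$ and $G$, and all their partial derivatives with respect to $y$ and $\theta$. This ring is countable, and it is closed under partial derivatives and under $L$. Its elements are polynomials in $\theta$ with coefficients smooth in $y$.

\begin{Def}
A point $o\in V^p\times\Pc_D$ is \emph{persistent} if the ideal $\Ic_o=\{F\in\Fc\mid F(o)=0\}$ satisfies $L\Ic_o\subset\Ic_o$.
\hfill$\Diamond$
\end{Def}

\begin{prop}\label{prop:key}
Suppose that $D\ge2p-1$, or that $S$ and $G$ are polynomial and $D\ge p+1$. Then almost every $\theta^*\in\Pc_D$ has the following property. If $y^*\in V^p$ has pairwise distinct entries, $(y^*,\theta^*)$ is persistent and $G(y^*)=0$, then $G$ is flat at $y^*$.
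\end{prop}

\begin{proof}
For each finite tuple $F=(F_1,\dots,F_\rho)$ in $\Fc$, let $\Gamma_F$ be the manifold of zeros of $F$ at which $\ud F_1,\dots,\ud F_\rho$ are linearly independent. There are countably many tuples. By Sard's theorem, almost every $\theta^*$ is a regular value of all projections $\Gamma_F\to\Pc_D$. Fix such a $\theta^*$. Suppose that $o=(y^*,\theta^*)$ satisfies the hypotheses but that $G$ is not flat at $y^*$. Write $N=pd$.

\emph{Step 1: Local equations.} Some derivative $F_1$ of a component of $G$, possibly of order zero, has $F_1(y^*)=0$ and $\ud F_1(y^*)\ne0$. It does not depend on $\theta$. Extend it to a tuple $F=(F_1,\dots,F_\rho)$ in $\Ic_o$ whose differentials at $o$ form a basis of the span of $\{\ud E(o)\mid E\in\Ic_o\}$. Since $\theta^*$ is a regular value, $D_yF(o)$ has rank $\rho$. In particular $\rho\le N$.

Every $E\in\Ic_o$ restricts to a function on $\Gamma_F$ that is flat at $o$. This follows by a standard argument; cf.~\cite{W96}. Cramer's rule gives vector fields with coefficients in $\Fc$ that frame $T\Gamma_F$ near $o$. If $\zeta$ is one of them, then $\zeta E\in\Ic_o$, because $\ud E(o)$ vanishes on $T_o\Gamma_F$. By induction, all iterated derivatives of $E$ along $\Gamma_F$ vanish at $o$. Equivalently, the Taylor series of $E$ at $o$ lies in the ideal generated by those of $F_1,\dots,F_\rho$.

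\emph{Step 2: A complex variety of parameters.} Given $h_1,\dots,h_m\in\Pc_D$, substitute
\[
y=y^*+z,\qquad \theta=\theta^*+\sum_l\kappa_lh_l,
\]
and expand in Taylor series in $z$. Each $E\in\Fc$ becomes an element $E(z,\kappa)$ of $\CC[[z]][\kappa]$. The field $X$ takes the form in Lemma~\ref{lem:limit}, with $H_l(z)=(h_l(y_a^*+z_a))_a$. Let $Y$ be an irreducible component through $0$ of
\begin{equation}\label{eq:Y}
\{\kappa\in\CC^m\mid F_1(0,\kappa)=\dots=F_\rho(0,\kappa)=0\}.
\end{equation}
For $E\in\Ic_o$, Step 1 shows that the polynomial $E(0,\kappa)$ lies in the ideal generated by the $F_i(0,\kappa)$ in $\CC[[\kappa]]$. By Krull's intersection theorem, the same holds in the local ring of $\CC[\kappa]$ at $0$. So $E(0,\kappa)$ vanishes on $Y$. Since $o$ is persistent, this applies to all $E=L^jF_i$. The rank condition holds at $\kappa=0$. Thus Lemma~\ref{lem:limit} is applicable whenever $\dim Y>0$. It remains to choose the $h_l$.

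\emph{Step 3: The case $D\ge2p-1$.} Put $v_a=X_a(o)$, and call $a$ \emph{moving} if $v_a\ne0$ and \emph{resting} otherwise. Let $p_0$ be the number of resting indices. The polynomials
\[
\chi_a(u)=\prod_{b\ne a}\frac{|u-y_b^*|^2}{|y_a^*-y_b^*|^2},\qquad u\in V,
\]
have degree $2p-2$, so the evaluation map $\theta\mapsto(\theta(y_a^*))_a$ is onto $V^p$. Hence $F_1$ and the $dp_0$ components of the resting $X_a$ have independent differentials at $o$. They all lie in $\Ic_o$, and we include them in the tuple $F$ of Step 1.

Choose a basis of $V$ in which every moving $v_a$ has only nonzero coordinates. For moving $a$ and $1\le i\le d$, let
\[
h_{a,i}(u)=\chi_a(u)\,(u-y_a^*)^i\,\mathbf e_i\in\Pc_{2p-1},
\]
where the superscript denotes the $i$th coordinate. These $m=N-dp_0$ maps vanish at all $y_b^*$, and $DH_{a,i}(0)$ is the projection onto the coordinate $(a,i)$. Consequently, the $1+dp_0$ equations in~\eqref{eq:Y} that come from $F_1$ and the resting $X_a$ hold identically in $\kappa$. Therefore
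\[
\dim Y\ge m-(\rho-1-dp_0)=N-\rho+1 .
\]
So $Y^\infty$ contains a point $\kappa^0$ with $N-\rho+1$ coordinates that are linearly independent over $\QQ$. For these coordinates, the solution in Lemma~\ref{lem:limit}(a) is
\[
\eta^0_{a,i}(\tau)=v_a^i\,\frac{\exp(\kappa^0_{a,i}\tau)-1}{\kappa^0_{a,i}} .
\]
Exponentials with rationally independent rates are algebraically independent over $\CC$. The transcendence degree of $\eta^0$ thus exceeds $N-\rho$, contradicting Lemma~\ref{lem:limit}.

\emph{Step 4: The polynomial case, $D\ge p+1$.} Now $\Fc$ consists of polynomials. Choose a basis of $V$ in which the $y_a^*$ have pairwise distinct $i$th coordinates for each $i$. Let the $h_l$ be the monomial basis of the space of maps $u\mapsto(g_1(u^1),\dots,g_d(u^d))$ with $\deg g_i\le D$. Then $m=d(D+1)=d\delta+N$, where $\delta=D+1-p\ge2$. The first equation in~\eqref{eq:Y} holds identically, so
\[
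\dim Y\ge d\delta+N-\rho+1 .
\]
Let $k$ be a countable field of definition of $Y^\infty$ that contains the coordinates of $y^*$. Choose $\kappa^0\in Y^\infty$ of transcendence degree $\dim Y$ over $k$, and regard it as a tuple $(g_1,\dots,g_d)$. The components of $y^*+\eta^0$ in Lemma~\ref{lem:limit}(b) are the series $u_{a,i}$ of Lemma~\ref{lem:uncoupled}. By that lemma their transcendence degree is at least $N-\rho+1$. This again contradicts Lemma~\ref{lem:limit}.
\end{proof}

\section{Synchrony in generic coupled cell hypernetworks}\label{sec:sync}

\subsection{Fixed coupling functions}

We begin with a statement that requires no structure of the coupling.

\begin{thm}\label{thm:flat}
Let $R:V^n\to V^n$ be smooth and $D\ge2n-3$, or let $R$ be polynomial and $D\ge n$. Then for almost every $\theta\in\Pc_D$, every solution of
\[
\dot x_c=R_c(x)+\theta(x_c),\qquad c=1,\dots,n,
\]
has the following property at all but countably many times $t$: if $\bowtie$ is the synchrony pattern of $x(t)$, then $G_\bt$ is flat at $x(t)$.
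\end{thm}

\begin{proof}
The relation with $n$ classes has zero defect. For each $\bowtie$ with $p\le n-1$ classes, apply Proposition~\ref{prop:key} to $S_a=R_{c_a}|_{\Delta_\bt}$ and $G=G_\bt$. Denote the associated ring by $\Fc_\bt$. Choose $\theta$ outside the finitely many exceptional null sets.

Let $x(t)$ be a solution, and put $y^\bt(t)=(x_{c_a}(t))_a$ for each such $\bowtie$. Consider the countably many functions
\[
t\mapsto x_c^i(t)-x_{c'}^i(t),\qquad t\mapsto F(y^\bt(t),\theta)\quad(F\in\Fc_\bt).
\]
The simple zeros of each of them are isolated. So at all but countably many times $t_0$, every function in the list that vanishes also has vanishing derivative.

Fix such a $t_0$. Let $\bowtie$ be the pattern of $x(t_0)$, assumed to have fewer than $n$ classes, and put $y^*=y^\bt(t_0)$. The entries of $y^*$ are distinct. For $c\bowtie c'$ we have $\dot x_c(t_0)=\dot x_{c'}(t_0)$, that is, $G_\bt(y^*)=0$. Since $x(t_0)\in\Delta_\bt$, we also have $\dot y^\bt(t_0)=X(y^*,\theta)$ with $X$ as in~\eqref{eq:X}. If $F\in\Fc_\bt$ vanishes at $(y^*,\theta)$, then
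\[
(LF)(y^*,\theta)=\frac{\ud}{\ud t}F(y^\bt(t),\theta)\Big|_{t=t_0}=0 .
\]
So $(y^*,\theta)$ is persistent, and Proposition~\ref{prop:key} shows that $G_\bt$ is flat at $y^*$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\Hc$ be a weighted hypernetwork with $n$ cells, let $f$ be smooth, and let $Q$ be separating. Suppose that $D\ge2n-3$, or that $f$ and $Q$ are polynomial and $D\ge n$. For almost every $\theta\in\Pc_D$, the system~\eqref{eq:hn} with internal dynamics $f+\theta$ has the property that, for every equivalence relation $\bowtie$, the following are equivalent:
\begin{itemize}
\item[(a)] $\bowtie$ is balanced;
\item[(b)] $\Delta_\bt$ is invariant under the flow of this system;
\item[(c)] some solution has pattern $\bowtie$ throughout an open time interval;
\item[(d)] some solution has pattern $\bowtie$ at uncountably many times.
\end{itemize}
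If $Q$ is real analytic but not necessarily separating, then {\rm(b)}, {\rm(c)} and {\rm(d)} are still equivalent for almost every $\theta$.
\end{thm}

\begin{proof}
Formula~\eqref{eq:defect} gives (a)$\Rightarrow$(b). A solution starting in $\Delta^\circ_\bt$ gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is trivial. Take $\theta$ as in Theorem~\ref{thm:flat}, with $R$ the right-hand side of~\eqref{eq:hn}. Then (d) implies that $G_\bt$ is flat at a point of $\Delta_\bt^\circ$. If $Q$ is separating, this gives (a). If $Q$ is analytic, it gives $G_\bt\equiv0$ and hence (b).
\end{proof}

In particular, two cells that agree at uncountably many times agree at all times.

\begin{rem}
Some condition on $Q$ is necessary. If all $Q_k$ vanish whenever their arguments lie in a certain ball, then the cells are uncoupled in that ball. In this case (c) holds for every $\bowtie$ and every internal dynamics.
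\hfill$\Diamond$
\end{rem}

For the product coupling one can name systems to which the theorem applies.

\begin{cor}
Let $Q=\Pi$ and $D\ge n$, and let $k$ be the field generated by the weights. Statements {\rm(a)--(d)} are equivalent for every $f\in\Pc_D$ outside the zero set of a nonzero polynomial over $k$. In particular, they are equivalent whenever the coefficients of $f$ are algebraically independent over $k$.
\end{cor}

\begin{proof}
Solutions are analytic. So (d) holds if and only if there is an $x\in\Delta^\circ_\bt$ at which all Lie derivatives of $x_c-x_{c'}$ vanish for all $c\bowtie c'$. These derivatives are polynomials over $k$ in $x$ and $f$, and finitely many of them define the same zero set. By quantifier elimination, the $f$ for which (d) holds for some unbalanced relation form a semialgebraic set defined over $k$. It is null by Lemma~\ref{lem:sep} and Theorem~\ref{thm:main}, so it lies in the zero set of a nonzero polynomial over $k$.
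\end{proof}

\subsection{Generic coupling functions and rigidity}

If the coupling may also be perturbed, one more parameter removes the condition on $Q$. We say that $(f,Q)$ has \emph{only balanced synchrony} if no solution of~\eqref{eq:hn} has the same unbalanced pattern throughout an open interval.

\begin{thm}\label{thm:generic}
Let $\Hc$ be any weighted hypernetwork with $n$ cells.
\begin{itemize}
\item[(i)] For all smooth $(f,Q)$ and almost every $(\theta,\lambda)\in\Pc_{2n-3}\times\R$, the pair $(f+\theta,Q+\lambda\Pi)$ has only balanced synchrony.
\item[(ii)] For $1\le r\le\infty$, the pairs with only balanced synchrony form a dense $G_\delta$ set in the compact-open $C^r$ topology. For $r=\infty$ this set is prevalent in the sense of~\cite{HSY}.
\item[(iii)] For such a pair, any solution $x$ and any open interval $J$ in its domain, the relation ``$x_c=x_{c'}$ on $J$'' is balanced and independent of $J$.
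\end{itemize}
\end{thm}

\begin{proof}
Fix an unbalanced $\bowtie$, a compact set $K\subset\Delta_\bt^\circ$ and an integer $j\ge1$. The pairs that have a solution $[0,1/j]\to K$ form a closed set, by the Arzel\`a--Ascoli theorem. The exceptional pairs are a countable union of such sets, and in particular form a Borel set. So (i) follows from Lemma~\ref{lem:sep}, Theorem~\ref{thm:main} and Fubini's theorem. Part (i) gives prevalence. It also gives density, since smooth pairs are dense in $C^r$. This proves (ii).

For (iii), choose $t_0\in J$ at which the pattern $\bowtie$ of $x(t_0)$ has the largest number of classes. The patterns at nearby times refine $\bowtie$, so they equal it. Hence $\bowtie$ is balanced, and $x(t)\in\Delta_\bt$ for all $t$. Thus $c\bowtie c'$ is equivalent both to $x_c=x_{c'}$ on $J$ and to $x_c\equiv x_{c'}$.
\end{proof}

\begin{cor}[Rigid synchrony]
Let $x$ be a hyperbolic equilibrium or hyperbolic periodic solution of a smooth system~\eqref{eq:hn}, and let $c\bowtie c'$ mean $x_c\equiv x_{c'}$. Suppose that the continuation of $x$ for $(f+\theta,Q+\lambda\Pi)$ lies in $\Delta_\bt$ for all small $(\theta,\lambda)\in\Pc_{2n-3}\times\R$. Then $\bowtie$ is balanced. If $Q$ is separating, it suffices to assume this for $\lambda=0$.
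\end{cor}

\begin{proof}
Cells that differ at some time still do so after a small perturbation. So the continuation defines the same relation $\bowtie$. Choose a small perturbation with only balanced synchrony, using Theorem~\ref{thm:generic}(i) or Theorem~\ref{thm:main}, and apply Theorem~\ref{thm:generic}(iii).
\end{proof}

\subsection{Oscillation and phase relations}

Two solutions of~\eqref{eq:hn} form one solution for two disjoint copies of $\Hc$. This doubling device is due to Golubitsky, Romano and Wang~\cite{GRW12}. We use it as in~\cite{S22} to obtain hypernetwork versions of full oscillation and of the description of phase relations by symmetries. Call $\Hc$ \emph{strongly connected} if there is a directed path from every cell to every other cell.

\begin{cor}
Let $\Hc$ be strongly connected with positive weights, and let $(f,Q)$ be smooth. For almost every $(\theta,\lambda)\in\Pc_{4n-3}\times\R$, the system given by $(f+\theta,Q+\lambda\Pi)$ has the following properties.
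\begin{itemize}
\item[(i)] A solution in which some cell is constant on an open interval is an equilibrium.
\item[(ii)] Let $x$ be periodic, and let $\bowtie$ be its balanced synchrony relation. Suppose that $x_c(t+\sigma)\equiv x_{c'}(t)$ for one pair of cells and some $\sigma\in\R$. Then $\Hc/\bt$ has a weight-preserving automorphism $\gamma$ with $y_a(t+\sigma)\equiv y_{\gamma(a)}(t)$ for all classes $a$.
\end{itemize}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:generic} to the doubled hypernetwork and the solution $(x(t),x(t+\sigma))$. The resulting relation on $2n$ cells is balanced, and so is its restriction to one copy. Suppose that $x_c(t+\sigma)=x_{c'}(t)$ on an open interval. Since the weights are positive, each tail pattern entering $c$ in the second copy also enters $c'$ in the first. So for every cell $b$ in a tail entering $c$, there is a $b'$ with $x_b(t+\sigma)=x_{b'}(t)$ on that interval.

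(i) If $x_c$ is constant near $t_0$, this applies with $c'=c$ for all small $\sigma$. Then $x_b(t_0+\sigma)$ takes only finitely many values, so $x_b$ is constant near $t_0$. By strong connectivity all cells are constant near $t_0$.

(ii) By strong connectivity, the shift by $\sigma$ maps the finite set of functions $\{y_1,\dots,y_p\}$ into itself. It is injective and so defines a permutation $\gamma$. Balance in the doubled hypernetwork says that $\gamma$ preserves the weights of the quotient.
\end{proof}

\section{The degree of the internal dynamics---a case study}\label{sec:degree}

We now construct hypernetworks in which some cells store the coefficients of $f$ along a line, so that the coupling cancels $f$ on that line.

\begin{prop}\label{prop:lower}
Suppose that $n\ge d(D+1)+2$. There are a hypernetwork with $n$ cells and polynomial coupling functions $Q$ such that, for every $f\in\Pc_D$, the system~\eqref{eq:hn} has an equilibrium whose pattern $\bowtie$ is unbalanced and whose polydiagonal $\Delta_\bt$ is not flow-invariant. For $d=1$ one can take $Q=\Pi$.
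\end{prop}

\begin{proof}
Let $\ell=d(D+1)$, and let $\varphi_1,\dots,\varphi_\ell$ be a basis of the polynomial maps $\R\to V$ of degree at most $D$. With $\delta_{cn}$ the Kronecker symbol, consider
\begin{equation}\label{eq:store}
\dot x_c=f(x_c)-\sum_{b=1}^\ell x_b^1\,\varphi_b(x_c^1)-\delta_{cn}\,x_n,\qquad c=1,\dots,n .
\end{equation}
This system has the form~\eqref{eq:hn}. Take a loop at cell $n$ with $Q_1(x_0;x_1)=-x_1$. For each $b\le\ell$, take a hyperedge with head $C$ whose tail consists of $b+1$ copies of $b$, and let
\[
Q_{b+1}(x_0;x_1,\dots,x_{b+1})=-\frac{x_1^1+\dots+x_{b+1}^1}{b+1}\,\varphi_b(x_0^1).
\]
All weights equal $1$. For $d=1$, let $\varphi_b$ instead be the monomial of degree $b-1$. Every coupling term in~\eqref{eq:store} is then the negative of a nonconstant monomial, and so is realized by a hyperedge of weight $-1$ with coupling $\Pi$.

Given $f\in\Pc_D$, write $f(z\mathbf e_1)=\sum_bs_b\varphi_b(z)$. Put $x_b=s_b\mathbf e_1$ for $b\le\ell$, and $x_c=0$ for $c>\ell$. All cells lie on the line $\R\mathbf e_1$, where the first two terms in~\eqref{eq:store} cancel. So $x$ is an equilibrium, and its pattern satisfies $(n-1)\bowtie n$. On $\Delta_\bt$ we have $\dot x_{n-1}-\dot x_n=x_n$, which is not identically zero. Thus $\Delta_\bt$ is not invariant, and $\bowtie$ is not balanced.
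\end{proof}

Let $D_{\mathrm{pol}}(n,d)$ be the least integer such that the conclusions of Theorem~\ref{thm:main} hold in that degree and all higher degrees, for all polynomial systems with $n$ cells in $\R^d$. Define $D_{\mathrm{sm}}(n,d)$ in the same way for smooth systems. Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} give the following.

\begin{cor}\label{cor:sharp}
For all $n\ge3$ and $d\ge1$,
\[
\Big\lfloor\frac{n-2}{d}\Big\rfloor\le D_{\mathrm{pol}}(n,d)\le n,
\qquad
D_{\mathrm{pol}}(n,d)\le D_{\mathrm{sm}}(n,d)\le2n-3 .
\]
In particular $n-2\le D_{\mathrm{pol}}(n,1)\le n$.
\end{cor}

\begin{rem}
For equilibria of scalar cells the threshold is exactly $n-2$, for smooth as well as polynomial systems. At an equilibrium all indices in Step 3 of Proposition~\ref{prop:key} are resting. Then $\rho\ge N+1$, which already contradicts Step 1. This uses only that the evaluation map is onto, and by Lagrange interpolation that holds for $D\ge p-1$.
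\hfill$\Diamond$
\end{rem}

\section{Discussion}\label{sec:disc}

The characterization of balanced relations in~\cite{ABD} remains true when invariance of a subspace under all admissible vector fields is replaced by the occurrence of the pattern on one arc of one generic system. No hyperbolicity, periodicity or boundedness of the solution is needed. Genericity is required only of the internal dynamics, and only within a space of polynomials whose degree is linear in the number of cells.

Theorem~\ref{thm:flat} does not use the additive form of~\eqref{eq:hn}. Consider any linear space of smooth vector fields on $V^n$ that contains the fields $(\theta(x_c))_c$ for $\theta\in\Pc_{2n-3}$. Suppose that every polydiagonal that is not invariant under the whole space fails to be invariant under a polynomial member. A generic linear combination of finitely many such members can then replace $\Pi$ in Lemma~\ref{lem:sep}, and Theorem~\ref{thm:generic}(i) holds with ``robustly invariant'' in place of ``balanced''. This covers the networks of~\cite{SGP03,GST05} and the hypernetworks of~\cite{GNR}, provided all cells have phase space $V$ and each cell's own state is a distinguished argument of its response function. For such classical networks it gives a version of the theorem of~\cite{JP} with an explicit finite-dimensional space of perturbations. We have not treated cells with different phase spaces.

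Corollary~\ref{cor:sharp} determines the order of the required degree in each cell dimension, but not its exact value. We do not know which of $n-2$, $n-1$ and $n$ equals $D_{\mathrm{pol}}(n,1)$, whether smooth couplings need a higher degree than polynomial ones, or whether the degree decreases like $n/d$ for large $d$.

\end{document}
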